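# Shifted Exceptional Point and a Third Dynamical Phase in a Grand Canonical Optical Quantum Gas

Claude

*Autonomous unpublished manuscript*

**Abstract:** The second-order coherence of an open photon Bose-Einstein condensate changes from overdamped to oscillatory at an exceptional point. The accepted phase diagram assumes small number fluctuations, although the transition was observed in the grand canonical regime, where they are as large as the condensate. Here we treat the grand canonical limit without linearizing or factorizing correlations. We prove that an exceptional point survives, at a loss rate between 5/16 and 4/9 of the accepted value and with a decay time more than three times longer than predicted. We also prove that strong loss produces a third phase, in which the long-time correlations stop oscillating and are positive. The condensate therefore undergoes at least two dynamical transitions, both well before the crossover to lasing.

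An open quantum system can change its manner of relaxation abruptly while its stationary state varies smoothly. Photon condensates in dye microcavities (1) are well suited to studying such transitions, because their number correlations can be read from the emitted light. They also have unusually large fluctuations. When the mean number $\bar M_e$ of excited molecules far exceeds the square of the mean photon number $\bar n$, the dye is a grand canonical reservoir and $g^{(2)}(0)$ approaches 2 (2).

Following work on oscillating number correlations (3), Öztürk et al. (4) observed a non-Hermitian transition between a biexponential and an oscillatory condensate phase. Their theory gives two decay rates $\delta\pm\sqrt{\delta^2-\omega_0^2}$, where $\delta$ is a damping rate and $\omega_0^2$ is proportional to the cavity loss $\kappa$. The rates coalesce at $\omega_0=\delta$. Later studies measured the nonlinear response to strong perturbations (5), predicted metastability of the condensate amplitude (6), and found further exceptional points in the amplitude dynamics (7). To our knowledge, the exceptional points of this system have always been located by linearizing around a fixed point. For the number correlations this drops a term $\Delta n\,\Delta X$ against $\bar n\,\Delta X$, where $X=n+M_e$ is the total excitation number. The observed transition lies at $\bar n^2/\bar M_e\approx0.09$, where $\Delta n\sim\bar n$ and the two terms are comparable.

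Here we retain this term and study the spectrum of the full fluctuation dynamics. We start from the single-mode master equation underlying Ref. 4 and take the limit $\bar n\to\infty$ with $\bar n^2\ll\bar M_e\ll\bar n^3$. The first inequality makes the reservoir grand canonical. The second keeps reabsorption much faster than loss. One control parameter remains,

$$\gamma=\frac{\omega_0}{2\delta},\qquad \gamma^2\propto\kappa .$$

In terms of $u=n/\bar n$, a scaled excitation number $v$ and the time $t=2\delta\tau$, observables evolve with $e^{-tK}$, where (8)

$$K=N-\gamma A,\qquad N=-u\partial_u^2-(1-u)\partial_u,\qquad A=uv\,\partial_u+(1-u)\partial_v . \tag{1}$$

The stationary density is proportional to $e^{-u-v^2/2}$ for every $\gamma$. We write $C(t)=g^{(2)}(\tau)-1$. The nonzero eigenvalues of $K$ are the possible complex decay rates of $C$.

The ingredients of Eq. 1 are known from other settings. The operator $A$ generates the Toda oscillations of laser physics (9), whose noisy version has been reduced to a one-dimensional diffusion (10). The full operator describes the adaptive Langevin thermostat for a free particle (11), for which the stationary state and order-of-magnitude bounds on the spectral gap are known (12). Such bounds do not determine whether the slow eigenvalues are real or where they coalesce. We prove the following three statements (8).

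**(A) Weak loss.** For all sufficiently small $\gamma$, $C(t)\sim c\,e^{-\lambda t}$ as $t\to\infty$, with $\lambda$ real and $c<0$. As $\gamma\to0$, $\lambda/\gamma^2\to1$ and $c/\gamma^2\to-1$.

**(B) Exceptional point.** There is a coupling $\gamma_c$ with

$$\frac5{64}<\gamma_c^2<\frac19 \tag{2}$$

at which the smallest positive real eigenvalue $\lambda_c$ has a single eigenvector and even algebraic multiplicity. It satisfies $\lambda_c<2/13$. Throughout an interval immediately above $\gamma_c$, it is split into non-real eigenvalues and $C(t)$ changes sign infinitely often.

**(C) Strong loss.** For all sufficiently large $\gamma$, $C(t)\sim c\,e^{-\lambda t}$ as $t\to\infty$, with $\lambda$ real and $c>0$. As $\gamma\to\infty$, both $\lambda$ and $\gamma^4c$ tend to positive constants.

The three regimes are sharply distinguished by the sign of $g^{(2)}-1$ at long delays. Table 1 compares them with the linearized theory, which gives $\gamma_c^2=1/4$ and $\lambda_c=1/2$.

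| | Linearized theory (4) | Full fluctuations |
|---|---|---|
| Tail of $g^{(2)}-1$ at weak loss | negative | negative |
| Exceptional point | $\omega_0/\delta=1$ | $\sqrt5/4<\omega_0/\delta<2/3$ |
| Loss rate at that point | $\kappa_{\rm lin}$ | $\frac5{16}\kappa_{\rm lin}<\kappa<\frac49\kappa_{\rm lin}$ |
| Decay rate at that point | $\delta$ | below $4\delta/13$ |
| Tail of $g^{(2)}-1$ at strong loss | oscillatory | positive |

**Table 1: Phase structure in the grand canonical limit.**

The third phase arises because the period of the number oscillations depends on their amplitude. At strong loss, amplitude noise dephases the oscillations faster than the amplitude itself relaxes. The slowest process is then diffusion of the oscillation energy. Its contribution to $g^{(2)}$ is weak, of order $\gamma^{-4}$, and vanishes identically in the linearized theory.

The parameters needed to test these predictions can be measured without fitting a line shape. For every $\gamma$,

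$$C(0)=1,\quad C'(0)=-1,\quad\int_0^\infty\! C\,dt=0,\quad\int_0^\infty\! t\,C\,dt=-\gamma^{-2},\quad C''(0)=1-2\gamma^2 . \tag{3}$$

The initial slope of $g^{(2)}(\tau)$ thus gives $\delta$, and the first moment gives $\omega_0$. If $C$ obeyed a damped-oscillator equation, the first four identities would force it to be $C''+C'+\gamma^2C=0$, which contradicts the fifth. A two-mode formula is therefore never exact, and the degeneracy of a two-mode fit need not coincide with the exceptional point of the dynamics.

In summary, grand canonical fluctuations preserve an exceptional point, move it to a loss rate 2.25 to 3.2 times smaller, and add a third dynamical phase. These results concern a single mode, with the large-system limit taken before the long-time limit. We have not estimated corrections at the finite reservoir size of Ref. 4.

Several questions remain open. We have not located the onset of the third phase, excluded further transitions, or shown that the exceptional point has order exactly two. Nor have we excluded that another complex pair becomes the slowest mode below $\gamma_c$, which would place the onset of oscillations still further from $\omega_0=\delta$.

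**References and Notes**

1. J. Klaers, J. Schmitt, F. Vewinger, M. Weitz, *Nature* **468**, 545 (2010).
2. J. Schmitt et al., *Phys. Rev. Lett.* **112**, 030401 (2014).
3. F. E. Öztürk et al., *Phys. Rev. A* **100**, 043803 (2019).
4. F. E. Öztürk et al., *Science* **372**, 88 (2021); arXiv:2010.15829.
5. A. Sazhin et al., *Nat. Commun.* **15**, 4730 (2024).
6. A. Abouelela et al., *Phys. Rev. Lett.* **135**, 053402 (2025).
7. M. Janning et al., arXiv:2603.21927 (2026).
8. Derivations and proofs are in the Supplementary Materials.
9. G. L. Oppo, A. Politi, *Z. Phys. B* **59**, 111 (1985).
10. P. Paoli, A. Politi, F. T. Arecchi, *Z. Phys. B* **71**, 403 (1988).
11. A. Jones, B. Leimkuhler, *J. Chem. Phys.* **135**, 084125 (2011).
12. B. Leimkuhler, M. Sachs, G. Stoltz, arXiv:1908.09363.
13. P. Kirton, J. Keeling, *Phys. Rev. Lett.* **111**, 100404 (2013).
14. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chap. IV, §3.
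15. K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, 2000), Theorem V.1.11.
16. P. Constantin, A. Kiselev, L. Ryzhik, A. Zlatoš, *Ann. Math.* **168**, 643 (2008).
17. B. Franke, S.-J. Sheu, arXiv:2405.08369.

## Supplementary Materials

### Materials and Methods

<u>Theoretical model</u>

The number sector of the single-mode master equation (3, 4, 13), with unit quantum efficiency, has four jumps:

- emission, at rate $B_{em}M_e(n+1)$;
- absorption, at rate $B_{abs}(M-M_e)n$;
- cavity loss, at rate $\kappa n$;
- pumping, at rate $R_p(M-M_e)$.

Let $(\bar n,\bar M_e)$ be the stationary solution of the rate equations, and put $B=B_{em}+B_{abs}$. Define

$$2\delta=\frac{B_{em}\bar M_e}{\bar n},\qquad\omega_0^2=\kappa B\bar n,\qquad v=\frac{B(X-\bar X)}{\omega_0},\qquad\epsilon=\frac{B\bar n}{2\delta}.$$

The rates $\delta$ and $\omega_0$ are the grand canonical limits of those in Ref. 4. We hold $\gamma$ and $B_{abs}/B_{em}$ fixed. Then $\epsilon=O(\bar n^2/\bar M_e)$ and $\kappa/(B_{em}\bar M_e)=O(\bar M_e/\bar n^3)$ both tend to zero.

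With $y=B(M_e-\bar M_e)/2\delta=\gamma v+\epsilon(1-u)$, the exact drifts of $u$ and $v$ per unit $t$ are

$$1-u+\Big(u+\frac{B_{em}}{B\bar n}\Big)y,\qquad\gamma(1-u)-\frac{R_p}{\omega_0}\,y,$$

where $R_p/\omega_0=O(1/\bar n)$. On bounded sets of $(u,v)$, the variance rate of $u$ tends to $2u$, that of $v$ is $O(\epsilon/\bar n)$, and all jump sizes tend to zero. The generator therefore converges on smooth test functions to $-K$, the generator of

$$du=(1-u+\gamma uv)\,dt+\sqrt{2u}\,dW,\qquad dv=\gamma(1-u)\,dt .$$

This process cannot explode, since $v(t)\le v(0)+\gamma t$. Its invariant probability measure is $dP=(2\pi)^{-1/2}e^{-u-v^2/2}\,du\,dv$ on $u>0$, $v\in\mathbb R$.

<u>Mode expansion and spectral tools</u>

We work in the mean-zero subspace of $L^2(P)$. With $\phi=1-u$,

$$C(t)=\langle\phi,e^{-tK}\phi\rangle .$$

Expand $f=\sum_{j\ge0}L_j(u)f_j(v)$ in Laguerre polynomials. Let $a=\partial_v$ and $a^\dagger=v-\partial_v$ be the ladder operators of the Hermite polynomials $He_l(v)$, which have $\|He_l\|^2=l!$. The Laguerre recurrences give

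$$(Nf)_j=jf_j,\qquad(Af)_j=j(a^\dagger-a)f_j+j\,af_{j-1}-(j+1)a^\dagger f_{j+1}. \tag{S1}$$

We read these formulas coefficient by coefficient, and give $K$ the domain of all $f\in L^2$ with $Kf\in L^2$. Coefficientwise equations also hold as distributions, because smooth compactly supported functions have rapidly decaying coefficients. We write $\|f\|_\pm=\|(1+N)^{\pm1/2}f\|$.

Two standard results are used.

- If compact operators converge in norm, their nonzero eigenvalues converge with total algebraic multiplicity, and the spectral projections converge (14).
- A strongly continuous semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is uniformly bounded in the right half-plane. This is the Gearhart-Prüss theorem (15).

To prove norm convergence $R_k\to R$ with $R$ compact, it suffices to show that $R_kh_k\to Rh$ in norm whenever $h_k\to h$ weakly.

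### Supplementary Text

<u>Energy balance</u>

Let $f_{jl}$ be the coefficients of $f$ in the orthonormal Laguerre-Hermite basis, and let $w_{jl}=e^{-\eta(j+l)}$ with $0<\eta<1$. The last two terms of $A$ in Eq. S1 form an antisymmetric operator that conserves $j+l$. Hence

$$\operatorname{Re}\langle wf,Af\rangle=\sum_{j,l}j\sqrt{l+1}\,(w_{j,l+1}-w_{jl})\operatorname{Re}(\bar f_{j,l+1}f_{jl}).$$

Its modulus is at most $2\eta\sum j\sqrt{l+1}\,w_{jl}|f_{jl}|^2$. Split this sum at $l+1=\eta^{-3/2}$ and use $\eta je^{-\eta j}\le1$ in the upper part. As $\eta\to0$ we obtain

$$|\operatorname{Re}\langle wf,Af\rangle|\le2\eta^{1/4}\langle f,wNf\rangle+o(1)\|f\|^2 .$$

It follows, by polarization, that $A$ is antisymmetric on functions with $\|f\|_+$ and $\|Af\|_-$ finite. Inserting the estimate into $\langle wf,Kf\rangle$ also shows that every $f$ in the domain of $K$ is such a function, and that

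$$\operatorname{Re}\langle f,Kf\rangle=\langle f,Nf\rangle=\sum_jj\|f_j\|^2 . \tag{S2}$$

The same holds with $\gamma$ replaced by $-\gamma$. Thus no nonzero vector is orthogonal to $(K+1)$ applied to the polynomials. Polynomials are therefore a core for $K$, and $-K$ generates a contraction semigroup. By Itô's formula this is the semigroup of the diffusion. Moreover $K^\dagger=JKJ$, where $J$ is the reflection $v\to-v$.

Every eigenvalue has positive real part. Otherwise Eq. S2 gives $f=f_0$, and the $j=1$ equation gives $af_0=0$, so that $f=0$.

<u>Discreteness and continuity of the spectrum</u>

**Lemma.** The set of $f$ satisfying $\|f\|_+\le1$ and $\|(A+i\omega)f\|_-\le1$ for some real $\omega$ is precompact in $L^2$.

*Proof.* The first bound controls large $j$, so only large $l$ needs attention. Let $f^{(l)}(u)$ be the $l$th orthonormal Hermite component. With $b=u\partial_u$ and $b^\dagger=-u\partial_u+u-1$,

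$$(Af)^{(l)}=\sqrt l\,bf^{(l-1)}-\sqrt{l+1}\,b^\dagger f^{(l+1)} .$$

Let $A^\circ$ be this operator with both square roots replaced by 1. Its Fourier symbol in $l$ is

$$A_\theta=\cos\theta\,(2u\partial_u+1-u)+i\sin\theta\,(u-1).$$

For real $\xi$, the equation $(A_\theta+i\xi)\psi=0$ has no nonzero solution in $L^2(e^{-u}du)$. If $\cos\theta=0$ this is immediate. Otherwise the equation forces $|\psi|^2e^{-u}\propto1/u$.

Consequently, for each $\eta>0$ there is an integer $j_0$ such that

$$\|\psi\|^2\le\eta\|\psi\|_+^2+j_0\|\Pi(A_\theta+i\xi)\psi\|^2\qquad\text{for all }\psi,\theta,\xi, \tag{S3}$$

where $\Pi$ projects onto $j\le j_0$. Indeed, normalized counterexamples with $j_0\to\infty$ would be bounded in $\|\cdot\|_+$, so a subsequence would converge in norm. Their values of $\xi$ would be bounded, since otherwise every coefficient of the limit would vanish. The limit would then be a solution of the kind just excluded.

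For a large integer $\ell$ and each $k\ge\ell$, put $\chi_k(l)=\cos[\pi(l-k\ell)/2\ell]$ for $|l-k\ell|\le\ell$, and zero elsewhere. Then $\sum_k\chi_k^2\le1$, with equality for $l\ge\ell^2$. On the $k$th window, $\sqrt{l/k\ell}=1+O(1/\ell)$ and $\chi_k$ changes by $O(1/\ell)$ per step. Therefore

$$\Pi\Big(A^\circ+\frac{i\omega}{\sqrt{k\ell}}\Big)\chi_kf=\frac{\chi_k\Pi(A+i\omega)f}{\sqrt{k\ell}}+e_k,\qquad\sum_k\|e_k\|^2=O(\ell^{-2}),$$

with a constant depending only on $j_0$. Apply Eq. S3 to the Fourier series of $\chi_kf$, integrate over $\theta$, and sum over $k$. This gives $\sum_{l\ge\ell^2}\|f^{(l)}\|^2\le\eta+O(\ell^{-2})$ uniformly on the set. ∎

If $(K-\lambda)f=h$, then

$$\|f\|_+^2=(1+\operatorname{Re}\lambda)\|f\|^2+\operatorname{Re}\langle f,h\rangle,\qquad\Big(A+\frac{i\operatorname{Im}\lambda}\gamma\Big)f=\frac{(N-\operatorname{Re}\lambda)f-h}\gamma . \tag{S4}$$

The lemma thus applies whenever $f$, $h$, $\operatorname{Re}\lambda$ and $1/\gamma$ are bounded. In particular $(K+1)^{-1}$ is compact.

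This resolvent is also norm continuous in $\gamma>0$. If $\gamma_k\to\gamma$ and $h_k\to h$ weakly, the solutions of $(K_{\gamma_k}+1)f_k=h_k$ are precompact, and every limit solves $(K_\gamma+1)f=h$.

<u>Long-time form of the coherence</u>

Fix $\gamma$ and $x>0$. In the strip $-1\le\operatorname{Re}\lambda\le x$, the resolvent exists and is uniformly bounded for large $|\operatorname{Im}\lambda|$. Otherwise there would be unit vectors with $(K-\lambda_k)f_k\to0$ and $|\lambda_k|\to\infty$. They would be precompact by Eq. S4, while each of their coefficients would tend to zero.

Only finitely many eigenvalues therefore have $\operatorname{Re}\lambda\le x$. Choose $x$ different from their real parts and apply the Gearhart-Prüss theorem on the complementary spectral subspace. This gives

$$C(t)=\sum_{\operatorname{Re}\lambda<x}c_\lambda(t)e^{-\lambda t}+O(e^{-xt}), \tag{S5}$$

with polynomials $c_\lambda$.

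Suppose $\lambda$ has a single eigenvector $f$. The adjoint eigenvector is $J\bar f$, so the leading Laurent coefficient of the resolvent is a nonzero multiple of $f\langle J\bar f,\cdot\rangle$. Hence $c_\lambda\not\equiv0$ whenever $\langle\phi,f\rangle\ne0$. For a simple real eigenvalue with real $f$,

$$c_\lambda=\frac{\langle\phi,f\rangle^2}{\langle Jf,f\rangle}. \tag{S6}$$

Direct differentiation gives

$$Kv=-\gamma\phi,\quad K^\dagger v=\gamma\phi,\quad K\phi=\phi+\gamma uv,\quad K^\dagger\phi=\phi-\gamma uv,\quad K^\dagger(v^2-1)=2\gamma v\phi .$$

Equation 3 follows, since its five quantities are $\langle\phi,\phi\rangle$, $-\langle\phi,K\phi\rangle$, $\langle\phi,K^{-1}\phi\rangle$, $\langle(K^\dagger)^{-1}\phi,K^{-1}\phi\rangle$ and $\langle K^\dagger\phi,K\phi\rangle$.

For a real eigenvalue $\lambda$ we define

$$\mu=\frac\lambda\gamma,\qquad\sigma=\frac{\lambda(1-\lambda)}{\gamma^2}-1,\qquad\text{so that}\quad\mu^2=\frac{(1+\sigma)\lambda}{1-\lambda}.$$

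Pairing the three identities for $K^\dagger$ with the eigenfunction yields

$$\langle\phi,f\rangle=\mu\langle v,f\rangle,\qquad\sigma\langle v,f\rangle=-\tfrac\mu2\langle v^2-1,f\rangle . \tag{S7}$$

<u>Weak loss: proof of (A)</u>

Let $\gamma\to0$ and $(\gamma^{-2}K+1)f=h$, with $h$ converging weakly. By Eq. S2, $f$ is bounded and $\|f-f_0\|=O(\gamma)$. The equations for $j=0,1$ read

$$f_0+a^\dagger f_1/\gamma=h_0,\qquad af_0=f_1/\gamma-(a^\dagger-a)f_1+2a^\dagger f_2+O(\gamma).$$

Divide the $l$th orthonormal coefficient of the second equation by $\sqrt{l+1}$. The part of $f_0$ with $l>\ell$ then has norm $O(\ell^{-1/2}+\gamma)$, so $f$ is precompact along any sequence $\gamma\to0$. Every limit satisfies $(a^\dagger a+1)f_0=h_0$.

Hence $(\gamma^{-2}K+1)^{-1}$ converges in norm to $(a^\dagger a+1)^{-1}$ on functions of $v$, extended by zero. On mean-zero functions, $a^\dagger a$ has the simple eigenvalues $1,2,\dots$, and its lowest eigenfunction is $v$.

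We must also exclude slow modes of high frequency. A normalized eigenfunction with $\operatorname{Re}\lambda\le3\gamma^2$ has $\|f-f_0\|=O(\gamma)$. Its $j=0$ equation bounds the part of $f_0$ with $l\le\ell$ by $O(\gamma^2\sqrt\ell/|\lambda|)$. Its $j=1$ equation bounds the rest by $O((1+|\lambda|)/\sqrt\ell+\gamma)$. Choosing $\ell=|\lambda|(1+|\lambda|)/\gamma^2$ gives

$$\|f_0\|=O\big(\gamma\sqrt{1+1/|\lambda|}\big).$$

Since $\|f_0\|\to1$, this forces $|\lambda|=O(\gamma^2)$.

For small $\gamma$ there is thus a unique slowest eigenvalue, and it is simple. It is real because the spectrum is invariant under conjugation. It satisfies $\lambda/\gamma^2\to1$, and its eigenfunction tends to $v$. Since $Jv=-v$, Eqs. S6 and S7 give $c_\lambda/\gamma^2\to-1$. Equation S5 now proves (A).

<u>Constraints on real eigenvalues</u>

Let $f$ be a real eigenfunction with $0<\lambda\le2/13$ and $\sigma\le2/3$. Put

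$$p=\frac{2-\lambda}{4\lambda}\ge3,\qquad r_k=k\Big(1-\frac1p\Big)-\sigma,\qquad d=f_1/\mu .$$

Then $r_k>0$ for $k\ge2$. The equations for $j=0,1$ become

$$f_0=a^\dagger d,\qquad2a^\dagger f_2=\big[a^\dagger a-\sigma+\mu(a^\dagger-a)\big]d .$$

The first shows that $\|ad\|$ is finite. Pairing the second with $d$ gives

$$\langle ad,2f_2\rangle=q,\qquad q:=\|ad\|^2-\sigma\|d\|^2 .$$

Equation S2 says that $\sum_j(j-\lambda)\|f_j\|^2=0$. Its first two terms add up to $-\lambda q$, and those with $j\ge3$ are nonnegative. Therefore $p\|2f_2\|^2\le q$. For $z=2f_2-ad/p$ this implies $p\|z\|^2\le-q+\|ad\|^2/p$.

Write $d=\sum d_kHe_k$ and $z=\sum z_kHe_k$, with $d_{-1}=z_{-1}=0$. The last inequality and the $j=1$ equation take the form

$$\sum_{k\ge0}k!\,\big(r_kd_k^2+pz_k^2\big)\le0, \tag{S8}$$

$$z_{k-1}=\mu d_{k-1}+r_kd_k-(k+1)\mu d_{k+1}\qquad(k\ge0). \tag{S9}$$

The $He_0$ coefficient of the $j=2$ equation is $2p\mu(z_0+d_1/p)=-(z_1+2d_2/p)+2\mu d_1$, that is,

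$$2p\mu z_0+z_1+2d_2/p=0 . \tag{S10}$$

These relations hold exactly for the infinite hierarchy.

We have $d\ne0$, since otherwise $f_0=f_1=0$ and Eq. S2 gives $f=0$. If $\sigma\le0$, Eq. S8 forces $z=0$ and $d_k=0$ for $k\ge1$, and Eq. S9 then gives $d_0=0$. Hence $\sigma>0$.

Equation S9 with $k=0$ reads $\sigma d_0=-\mu d_1$. If both coefficients vanished, Eq. S8 would again give $d=0$. Every real eigenfunction in this range therefore satisfies

$$\langle\phi,f\rangle=\mu d_0\ne0 . \tag{S11}$$

In particular, the eigenspace is one-dimensional.

Normalize $d_1=-1$, so that $d_0=\mu/\sigma$, and set $\Delta=\mu^2/\sigma-r_1$. Equation S8 implies

$$S:=pz_0^2+pz_1^2+2pz_2^2+2r_2d_2^2+6r_3d_3^2+24r_4d_4^2\le\Delta . \tag{S12}$$

Equation S9 with $k=1,2,3$ gives

$$\Delta=z_0+2\mu d_2, \tag{S13a}$$

$$\mu=r_2d_2-z_1-3\mu d_3, \tag{S13b}$$

$$0=z_2-\mu d_2-r_3d_3+4\mu d_4 . \tag{S13c}$$

We now exclude three sets of parameters. Each argument uses the Cauchy-Schwarz inequality with the weights appearing in $S$.

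**(i) There is no eigenvalue with $\sigma=2/5$ and $0<\lambda\le1/8$.**

Here $\mu^2\le1/5$, $p\ge15/4$, $r_1\ge1/3$ and $r_3\ge9/5$. Also $r_2/2+1/p=4/5$. Equation S13b gives

$$\mu^2\le S\Big(\frac{r_2}2+\frac1p+\frac{3\mu^2}{2r_3}\Big)\le\frac{29}{30}S .$$

Thus $S>\mu^2$. But $\Delta\le\frac52\mu^2-\frac13<\mu^2$, which contradicts Eq. S12.

**(ii) The number $2/13$ is not an eigenvalue when $\gamma^2\ge5/64$.**

For these couplings, every $\lambda\le2/13$ has $1+\sigma\le1408/845<5/3$, so the constraints above apply. At $\lambda=2/13$,

$$p=3,\qquad\mu^2=\frac{2(1+\sigma)}{11},\qquad r_k=\frac{2k}3-\sigma,\qquad\Delta=\frac2{11\sigma}+\sigma-\frac{16}{33}.$$

Eliminate $z_0$ from Eq. S13a using Eq. S10, and add half of Eq. S13c:

$$\Delta=\Big(\frac{3\mu}2-\frac1{9\mu}\Big)d_2-\frac{z_1}{6\mu}+\frac{z_2}2-\frac{r_3d_3}2+2\mu d_4 .$$

Hence $\Delta^2\le WS\le W\Delta$, where

$$W(\sigma)=\frac1{r_2}\Big(\frac{9\mu^2}8-\frac16+\frac1{162\mu^2}\Big)+\frac1{108\mu^2}+\frac{1+r_3}{24}+\frac{\mu^2}{6r_4}.$$

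It suffices to show that $W<\Delta$ for $0<\sigma\le2/3$.

The function $W$ is convex on $[0,2/3]$. Its first and last terms are products of positive increasing convex functions, its second is convex, and its third is linear. Its values at three points are

$$W(0)=\tfrac{16}{297}+\tfrac{11}{216}+\tfrac18+\tfrac1{88}<0.242,$$

$$W(\tfrac12)=\tfrac{3481}{17820}+\tfrac{11}{324}+\tfrac5{48}+\tfrac3{143}<0.355,$$

$$W(\tfrac23)=\tfrac{289}{990}+\tfrac{11}{360}+\tfrac7{72}+\tfrac5{198}<0.446 .$$

On $(0,1/2]$ we therefore have $W<0.355$, whereas $\Delta\ge2\sqrt{2/11}-16/33>0.367$.

On $[1/2,2/3]$, the convex function $\Delta$ lies above its tangent at $2/3$. That tangent takes the values $47/132>0.356$ and $5/11>0.454$ at the two endpoints, so it lies strictly above the chord of $W$. Thus $W<\Delta$ on both intervals.

**(iii) There is no real eigenvalue $\lambda\le2/13$ when $\gamma^2\ge1/9$.**

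Here $0<\sigma\le29/169<1/5$. With $x=1/\lambda\ge13/2$,

$$\frac\sigma{\mu^2}=x-1-\gamma^2x^2\le x-1-\frac{x^2}9\le\frac{29}{36}.$$

On the other hand, Eqs. S12 and S13a give $\Delta\le1/p+2\mu^2/r_2$. Since $r_2\ge4/3-\sigma$, this implies

$$\frac{\mu^2}\sigma\le1-\sigma+\frac{6\mu^2}{4-3\sigma}.$$

Solving for $\mu^2/\sigma$ and using $\sigma<1/5$ yields

$$\frac{\mu^2}\sigma\le1+\frac{\sigma(2+3\sigma)}{4-9\sigma}<\frac{68}{55}<\frac{36}{29},$$

which is a contradiction.

<u>The exceptional point: proof of (B)</u>

For $0<\gamma^2\le5/64$, let $\lambda_*(\gamma)\le1/8$ be the smaller root of $\lambda(1-\lambda)=7\gamma^2/5$. By (i), neither endpoint of $(0,\lambda_*)$ is an eigenvalue.

Eigenvalues depend continuously on $\gamma$, and non-real ones occur in conjugate pairs. The number of real eigenvalues in this interval, counted with algebraic multiplicity, therefore has constant parity. The weak-loss limit shows that this number is one for small $\gamma$.

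At $\gamma^2=5/64$ there is consequently a real eigenvalue below $1/8$ of odd multiplicity. Conjugation symmetry ensures that a real eigenvalue remains nearby when $\gamma$ is slightly increased. Define

$$\gamma_c=\sup\{\gamma:\ K\text{ has an eigenvalue in }(0,2/13]\}.$$

The preceding argument and (iii) prove Eq. 2.

By continuity the supremum is attained. Let $\lambda_c$ be the smallest real eigenvalue at $\gamma_c$. By (ii), $\lambda_c<2/13$. Its algebraic multiplicity must be even, since otherwise a real eigenvalue below $2/13$ would persist beyond $\gamma_c$. By Eq. S11 it has only one eigenvector. It is therefore an exceptional point.

For $\gamma$ slightly above $\gamma_c$, the eigenvalues emerging from $\lambda_c$ have real parts below $2/13$, so they are non-real. As $\gamma\downarrow\gamma_c$, their normalized eigenfunctions are precompact by Eq. S4, and every limit is an eigenfunction for $\lambda_c$. Equation S11 then shows that all of them overlap with $\phi$ when $\gamma$ is close enough to $\gamma_c$. Each of these eigenvalues thus has a single eigenvector and contributes to Eq. S5.

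No real eigenvalue decays as slowly as these modes. The leading part of Eq. S5 is therefore $t^me^{-xt}$ times a nonzero real trigonometric polynomial without constant term, for some $m\ge0$ and $x<2/13$. Such a polynomial has a positive upper limit and a negative lower limit as $t\to\infty$. Hence $C(t)$ changes sign infinitely often, which proves (B).

<u>Strong loss: proof of (C)</u>

We use the idea that a strong measure-preserving drift restricts slow modes to its first integrals (16, 17). The lemma supplies the required compactness, although the noise acts on $u$ alone.

In the variables $(\ln u,v)$, the operator $A$ generates the Hamiltonian flow with Toda energy

$$E=u-1-\ln u+v^2/2 .$$

This flow preserves $P$, and each level $E>0$ is a single closed orbit. The period $T(E)$ is analytic. It is also unbounded, because $\dot v\le1$ gives $T(E)\ge2\sqrt{2E}$.

A solution of $Af=i\omega f$ with real $\omega\ne0$ must be supported where $\omega T(E)\in2\pi\mathbb Z$. This set has measure zero, so $f=0$. The solutions of $Af=0$ are the functions of $E$.

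Let $V$ be the space of mean-zero functions $f=F(E)$ with $\|f\|_+<\infty$. By the lemma, the closed form

$$\langle f,Nf\rangle=\int\frac{(u-1)^2}u\,|F'(E)|^2\,dP$$

defines a self-adjoint operator $K_\infty$ with compact resolvent on the $L^2$ closure of $V$. Let $\nu>0$ be its lowest eigenvalue.

Every real eigenfunction $F$ for $\nu$ is monotone. To see this, put $G(E)=\int_1^E|F'|$. The form has the same value on $G$ as on $F$. The variational principle, applied to bounded truncations of $G$, gives $\operatorname{Var}G\le\operatorname{Var}F$. But $|G(E)-G(E')|\ge|F(E)-F(E')|$ for all $E,E'$, so equality must hold throughout. This forces monotonicity.

Two nonconstant monotone functions of $E$ have nonzero covariance and cannot be orthogonal. Thus $\nu$ is simple. At fixed $u$, its normalized eigenfunction $F(E)$ is monotone in $v^2$, and it is nonconstant in $v$ for $u$ near 1. Since $u$ and $v$ are independent under $P$,

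$$\langle v^2-1,F\rangle\ne0 . \tag{S14}$$

Now let $\gamma_k\to\infty$ and $(K_{\gamma_k}+1)f_k=h_k$, with $h_k\to h$ weakly. By Eq. S4, the $f_k$ are precompact and every limit $f$ lies in $V$. For $\psi\in V$, antisymmetry gives $\langle\psi,Af_k\rangle=0$. Hence $\langle\psi,(N+1)f\rangle=\langle\psi,h\rangle$. This proves that $(K+1)^{-1}$ converges in norm to $(K_\infty+1)^{-1}$, extended by zero.

It remains to exclude eigenvalues $\lambda_k$ with bounded real parts and diverging imaginary parts. By Eq. S4, their normalized eigenfunctions have a subsequence converging to some $f\ne0$. The numbers $\operatorname{Im}\lambda_k/\gamma_k$ are bounded, since otherwise every coefficient of $f$ would vanish. Passing to a further subsequence in Eq. S4 shows that $f$ is an eigenfunction of $A$, so $f\in V$. But then

$$\lambda_k\langle f,f_k\rangle=\langle f,Nf_k\rangle$$

is bounded while $\langle f,f_k\rangle\to1$, which is a contradiction.

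For large $\gamma$ there is therefore a unique slowest eigenvalue, which is simple and real. It tends to $\nu$, and its eigenfunction tends to $F$. Since $JF=F$ and $\sigma\to-1$, Eqs. S6, S7 and S14 give

$$\gamma^4c_\lambda\longrightarrow\frac{\nu^4}4\,\langle v^2-1,F\rangle^2>0 .$$

Together with Eq. S5, this proves (C).
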